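\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cfki}{\mathit{CFK}^\infty}
\newcommand{\hfkhat}{\widehat{\mathit{HFK}}}
\newcommand{\bdy}{\partial}
\newcommand{\Ups}{\Upsilon}
\newcommand{\hmin}{h_{\min}}
\newcommand{\hmax}{h_{\max}}
\newcommand{\gr}{\operatorname{gr}}

\title[The Upsilon invariant of cables]{The Full Knot Floer Complex and the Upsilon Invariant of Cables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a Heegaard diagram with $p+1$ basepoints, we write $\cfki(K_{p,q})$ in closed form for every knot $K$. We deduce the optimal upper and lower bounds for $\Ups_{K_{p,q}}(t)-\Ups_K(pt)$ on the whole interval $[0,2]$. We also obtain an exact formula for $\Ups$ of every cable of a thin knot in terms of $\tau(K)$, $p$, and $q$, and for $\Ups_{K_{p,dp+1}}(t)$ of an arbitrary knot when $pt(2-t)$ is large.
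\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Ozsv\'ath and Szab\'o \cite{hfk} and Rasmussen \cite{jrth} associate to a knot $K\subset S^3$ a doubly filtered chain complex $\cfki(K)$. A small part of this complex gives the homology $\hfkhat(K)$ and the concordance invariant $\tau(K)$ \cite{tau}. The whole complex gives finer concordance invariants. Among them are the integers $V_s(K)$ \cite{jrth,niwu}, which determine the correction terms of surgeries on $K$, and the piecewise linear function $\Ups_K\colon[0,2]\to\R$ of Ozsv\'ath, Stipsicz, and Szab\'o \cite{oss}, whose slope at $0$ is $-\tau(K)$. We extend $\Ups_K$ to $\R$ with period $2$.

Throughout, $p>1$ and $q$ are relatively prime integers, and $K_{p,q}$ is the cable of $K$ with longitudinal winding $p$ and meridional winding $q$. A knot is \emph{thin} if $\hfkhat$ lies on a single diagonal. Following work of Hedden \cite{mc1,mc2} and Van Cott \cite{cvc}, Petkova \cite{pet} computed $\hfkhat(K_{p,dp+1})$ and $\tau(K_{p,q})$ for thin $K$. Hom \cite{hom} found $\tau(K_{p,q})$ for all $K$ in terms of $\tau(K)$ and her invariant $\varepsilon(K)$, and Hanselman and Watson \cite{hw} described the effect of cabling on immersed curves. These methods see only a quotient of the full complex. Chen, Zemke, and Zhou \cite{czz} give an algorithm, based on the link surgery formula, for the full complex of a class of satellites which includes cables, and derive formulas for $\tau$ from it in \cite{czz2}.

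Less is known about $\Ups$. The model is Litherland's formula $\sigma_{K_{p,q}}(\omega)=\sigma_K(\omega^p)+\sigma_{T_{p,q}}(\omega)$ for signatures \cite{lith}. Tange \cite{tange} computes $\Ups_{K_{p,q}}$ when the cable is an L-space knot, and finds $\Ups_K(pt)+\Ups_{T_{p,q}}(t)$ if moreover $q\geq 2p\,g_3(K)$, where $g_3$ is the genus. For general $K$, W.~Chen \cite{chen} proves
$$-\tfrac{(p-1)(q+1)}{2}\,t\;\leq\;\Ups_{K_{p,q}}(t)-\Ups_K(pt)\;\leq\;-\tfrac{(p-1)(q-1)}{2}\,t\qquad\text{for }0\leq t\leq \tfrac2p,$$
and leaves open the range $2/p<t<2-2/p$. We give the best possible bounds for all $t$. Write $q=dp+r$ with $0<r<p$, and put
$$B^+_{p,q}=d\,\Ups_{T_{p,p+1}}+\Ups_{T_{p,r}},\qquad B^-_{p,q}=-B^+_{p,-q}=(d+1)\Ups_{T_{p,p+1}}-\Ups_{T_{p,p-r}}.$$

\begin{theorem}\label{main}
Let $K$ be any knot. Then $\cfki(K_{p,q})$ is filtered homotopy equivalent to the tensor product of $\cfki(K)$ with the cellular chain complex of a rectangle relative to two opposite sides. The filtration is given by formula \eqref{position} in Section \ref{tensor}. Moreover, for all $t\in[0,2]$,
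\begin{equation}\label{bounds}
B^-_{p,q}(t)\;\leq\;\Ups_{K_{p,q}}(t)-\Ups_K(pt)\;\leq\;B^+_{p,q}(t).
\end{equation}
For every $p$, $q$, and $t$, each of the two bounds is attained by some knot.
\end{theorem}

For $q>0$ one has $B^+_{p,q}=\Ups_{T_{p,q}}$, which is the recursion of Feller and Krcatovich \cite{fk}. So for positive cables the analogue of Litherland's formula always holds as an inequality. For $t\leq 2/p$, \eqref{bounds} is Chen's inequality. That $\cfki(K)$ determines $\cfki(K_{p,q})$ is already contained in \cite{czz}. The point of the first assertion is the closed form, which lets us compute $\Ups$ exactly.

To state the result, define for $n\in\Z$ and $1\leq l\leq p$
\begin{equation}\label{sl}
s_l(n)=\left\lfloor\frac{n+(l-1)q-(p-1)(q-1)/2}{p}\right\rfloor,\qquad S_l=s_1+\cdots+s_l,\qquad S_0=0.
\end{equation}
Given $t\in[0,2]$, let $\theta=t/2$ and choose $k\in\{1,\ldots,p\}$ with $k-1\leq p\theta\leq k$. Put
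$$f_l(n)=\theta n-S_l(n),\qquad g_l(n)=f_{l-1}(n)+V_{s_l(n)}(K),$$
and let $f_l\langle m,n\rangle$ be the maximum of $f_l$ over the integers between $m$ and $n$, inclusive. Define
\begin{align*}
L(n)&=\begin{cases}\min_{m\in\Z}\max\{g_{k-1}(m),\,f_{k-1}\langle m,n\rangle\}&\text{if }q>0,\\ f_{k-1}\langle n-p,n\rangle&\text{if }q<0,\end{cases}\\
R(n)&=\begin{cases}\min_{m\in\Z}\max\{g_{k+1}(m),\,f_k\langle m,n\rangle\}\quad&\text{if }q>0,\\ f_k\langle n,n+p\rangle&\text{if }q<0.\end{cases}
\end{align*}
For $q>0$ we set $L=-\infty$ if $k=1$, and $R=-\infty$ if $k=p$. Finally, let
$$\Gamma=\min_{n\in\Z}\,\max\{L(n),\,g_k(n),\,R(n)\}.$$
These minima exist, since in each direction the function being minimized tends to $+\infty$ or takes finitely many values. Let $M_K$ be the largest Maslov grading in which $\hfkhat(K)$ is nonzero.

\begin{theorem}\label{exact}
For every knot $K$ and all $p,q,t$, we have $\Ups_{K_{p,q}}(t)\geq-2\Gamma$. Equality holds in each of the following cases.
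\begin{enumerate}
\item[(a)] $K$ is a thin knot with $\tau(K)\geq0$, an L-space knot, or a connected sum of such knots, and $p,q,t$ are arbitrary.
\item[(b)] $K$ is arbitrary, $q>0$, $q\equiv\pm1\pmod p$, and
\begin{equation}\label{large}
p\,t(2-t)\geq 4V_0(K)+2M_K+10.
\end{equation}
\end{enumerate}
\end{theorem}

A thin knot with $\tau\geq0$ has $V_s=\max\{0,-s,\lceil(\tau-s)/2\rceil\}$. Also $\Ups_{K_{p,q}}=-\Ups_{\overline K_{p,-q}}$, where $\overline K$ is the mirror of $K$. Thus (a) gives $\Ups$ of every cable of every thin knot in terms of $\tau(K)$, $p$, and $q$. Petkova's formula for $\tau(K_{p,q})$ is the slope of this function at $0$, up to sign. In the same way, (b) and its mirror image cover all $(p,dp+1)$-cables. For $d\geq0$ the answer is especially simple.

\begin{corollary}\label{legendre}
Let $K$ be any knot, let $d\geq0$, and assume \eqref{large}. If $\phi$ is the fractional part of $pt/2$, then
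$$\Ups_{K_{p,dp+1}}(t)=\Ups_{T_{p,dp+1}}(t)-2\min_{|s|\leq d/2}\bigl(V_s(K)+\phi s\bigr).$$
In particular, for fixed $0<t<2$ and all large $p$, we have $\Ups_{K_{p,1}}(t)=-2V_0(K)$.
\end{corollary}

Wu \cite{wu} computes the invariants $V_n$ of cables with $q>0$, and Sato \cite{sato} bounds $\nu^+=\min\{n:V_n=0\}$ from below for all cables. We obtain exact values for both signs of $q$.

\begin{corollary}\label{vn}
For any knot $K$,
\begin{gather*}
V_n(K_{p,q})=\max_{1\leq l\leq p}\bigl(V_{s_l(n)}(K)-S_{l-1}(n)\bigr),\\
\nu^+(K_{p,q})=\max\bigl\{0,\;p\,\nu^+(K)+\tfrac{(p-1)(q-1)}2\bigr\}.
\end{gather*}
If $q<0$ and $n\geq0$, then $V_n(K_{p,q})=V_{s_1(n)}(K)$.
\end{corollary}

\begin{corollary}\label{two}
For any knot $K$ and any odd $q$,
$$\Ups_{K_{2,q}}(1)=\begin{cases}-(q-1)/2&\text{if }q>4\tau(K),\\-(q+1)/2&\text{if }q<4\tau(K).\end{cases}$$
\end{corollary}

The proofs use neither bordered Floer homology nor a surgery formula. Hedden \cite{mc1,mc2} represents $K$ and $K_{p,dp+1}$ on one diagram with three basepoints, and Chen \cite{chen} compares the two Alexander gradings of all its generators. We develop this idea with $p+1$ basepoints, which display $p$ copies of $K$ at once. The $p$ shifted copies were suggested by the cabling construction of \cite{hw}.

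\medskip\noindent{\bf Note:} For a general companion and general $p,q,t$, Theorem \ref{main} reduces $\Ups_{K_{p,q}}(t)$ to linear algebra in an explicit complex, but we do not express it by numerical invariants of $K$. Section \ref{ex} shows that $\Ups_K$, $\tau(K)$, and $\varepsilon(K)$ together do not determine it.

\section{Preliminaries on knot Floer complexes}\label{prelim}

We work over $\F=\F_2$. We consider graded, finitely generated, free complexes $C$ over $\F[U,U^{-1}]$ with a homogeneous $U$-invariant basis over $\F$. Each basis element $x$ has a \emph{position} $(i(x),j(x))\in\Z^2$. The differential increases neither coordinate, and $U$ lowers both coordinates by $1$ and the degree by $2$. We order $\Z^2$ coordinatewise, and write $C\{\cdots\}$ for the span of the basis elements satisfying the condition in braces. The set $j-i=n$ is the \emph{$n$-th diagonal}. We will often use that two lattice points on equal or adjacent diagonals are comparable.

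An \emph{equivalence} is a graded, $U$-equivariant, filtered chain homotopy equivalence. A graded, equivariant, filtered chain map which is a quasi-isomorphism on $C\{\leq P\}$ for every $P\in\Z^2$ is an equivalence. Indeed, by the five lemma it is a quasi-isomorphism on associated graded complexes, so its mapping cone cancels completely.

A \emph{model} for $K$ is a complex $C$ equivalent to $\cfki(K)$. We recall some standard facts \cite{hfk,jrth,niwu}. The equivalence class does not depend on the orientation of $K$, and exchanging $i$ and $j$ gives another model. The tensor product of models is a model for the connected sum. There is a \emph{reduced} model, generated by $\hfkhat(K)$, and it lies in the strip $|j-i|\leq g_3(K)$. We have $H_0(C)=\F$, and we call a cycle representing the nonzero class a \emph{generating cycle}. The homology of $C\{i\leq a\}$ injects into that of $C$, and this subcomplex contains a generating cycle exactly when $a\geq0$.

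For $s\in\Z$, the invariant $V_s$ is the least $a$ such that $C\{\leq(a,a+s)\}$ contains a generating cycle. It satisfies
\begin{equation}\label{V}
V_s-1\leq V_{s+1}\leq V_s,\qquad V_{-s}=V_s+s,\qquad V_s=0\ \text{ for }s\geq g_3(K).
\end{equation}
For $\theta\in[0,1]$, the \emph{level} of a basis element is $(1-\theta)i+\theta j$, and the level of a chain is the largest level of its terms. Let $\gamma_K(\theta)$ be the least level of a generating cycle. By \cite{liv},
$$\Ups_K(2\theta)=-2\gamma_K(\theta).$$
The function $\Ups$ changes sign under mirroring \cite{oss}.

\begin{defn}
A knot is \emph{stepped} if some model $C$ admits an $\F$-linear chain map $\chi\colon C\to\F$, with $\F$ in degree $0$, such that $\chi=1$ on generating cycles and $C\{\leq(i(x),j(x))\}$ contains a generating cycle for each basis element $x$ with $\chi(x)=1$.
\end{defn}

\begin{lemma}\label{stepped}
The knots in Theorem \ref{exact}(a) are stepped.
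\end{lemma}

\begin{proof}
An L-space knot, meaning a knot with a positive L-space surgery, has a staircase model, in which every basis element of degree $0$ is a generating cycle \cite{lens}. Let $\chi$ be $1$ on all of these. By \cite[Section 3.1]{pet}, a thin knot with $\tau\geq0$ has a model which is the direct sum of the staircase of $T_{2,2\tau+1}$ and acyclic squares, and we extend $\chi$ by zero. For a connected sum, extend each $\chi$ to a graded equivariant map to $\F[U,U^{-1}]$, and take the degree $0$ part of their tensor product. This works because a tensor product of generating cycles is a generating cycle.
\end{proof}

\section{A Heegaard diagram for the cable}\label{diagram}

We start with some arithmetic. The $p$ numerators in \eqref{sl} represent all residues mod $p$, and their sum is $pn+p(p-1)/2$. Hence $S_p(n)=n$. Also, when $n$ increases to $n+1$, exactly one $s_l$ changes, and it increases by $1$. We call its index $\pi(n)$. It follows that the functions
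$$F_l(i,j)=i+S_l(j-i),\qquad 0\leq l\leq p,$$
are nondecreasing in both variables, with $F_0=i$ and $F_p=j$. Evaluated on positions, each $F_l$ is therefore a filtration on any of our complexes.

\begin{theorem}\label{coarse}
Let $C'$ be a model for $K_{p,q}$. For each $1\leq l\leq p$, the complex $C'$ with the pair of filtrations $(F_{l-1},F_l)$ is a model for $K$.
\end{theorem}

\begin{proof}
Maps and homotopies which respect $(i,j)$ respect every $F_l$. So it suffices to treat one model.

\medskip\noindent{\bf\underline{Step 1:}} The diagram.

Identify the boundary $T$ of a tubular neighborhood of $K$ with $(\R/\Z)\times(\R/p\Z)$, so that the first factor is the Seifert longitude and $\mu=\{0\}\times\R/p\Z$ is a positively oriented meridian. The cable is the curve $c(u)=(u,qu)$, $u\in\R/p\Z$. It meets $\mu$ at the points $c(l)=(0,lq)$, for $1\leq l\leq p$.

Add one-handles to the neighborhood, with feet away from $c\cup\mu$, until the complement is a handlebody. Let $\Sigma$ be the resulting Heegaard surface. The $\beta$-curves are $\beta_1=\mu$ and the belt circles $\beta_2,\beta_3,\ldots$ of the one-handles. Choose $\alpha$-curves for the complementary handlebody, and isotope them off the arc $c_0=c([\frac23,p+\frac13])$. Let $w_0=c(\frac23)$, $w_p=c(p+\frac13)$, and $w_l=c(l+\frac12)$ for $0<l<p$.

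The arc $c_0$ misses the $\alpha$-curves, and the rest of $c$ misses the $\beta$-curves. So the basepoints $(w_0,w_p)$ give a diagram for $K_{p,q}$. The points $w_{l-1}$ and $w_l$ can be slid along $c_0$, without crossing any curve, until they are adjacent to $c(l)$ on the two sides of $\mu$. So the pair $(w_{l-1},w_l)$ represents a longitude in $T$, and gives a diagram for $K$.

Let $\gr_l$ be the Maslov grading defined by $w_l$. The Alexander gradings of these diagrams are $A_l=(\gr_{l-1}-\gr_l)/2$ for $K$, and $A=(\gr_0-\gr_p)/2=A_1+\cdots+A_p$ for the cable. Let $C'$ be the complex for $(w_0,w_p)$, and give its generator $[x,i,j]$ the values
$$F_l'=i+A_1(x)+\cdots+A_l(x).$$
A disk lowers $F'_l$ by its multiplicity at $w_l$, and the degree of $[x,i,j]$ is $\gr_l(x)+2F'_l$ for each $l$. Hence $(C',F'_{l-1},F'_l)$ is precisely the complex for $(w_{l-1},w_l)$. It remains to prove that
\begin{equation}\label{Al}
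A_l(x)=s_l(A(x))\qquad\text{for every generator }x.
\end{equation}

\medskip\noindent{\bf\underline{Step 2:}} Relative gradings.

Any two generators are joined by a domain, unique up to multiples of $\Sigma$. The part of its boundary on $\mu$ is a $1$-chain joining their $\mu$-coordinates, and these chains are additive. So we can lift the $\mu$-coordinate of each generator $x$ to a number $\xi(x)\in\R\setminus\Z$, in such a way that the chain for $x$ and $y$ is the image of the interval between $\xi(x)$ and $\xi(y)$. The difference $A_l(x)-A_l(y)$ is the difference of the multiplicities of the domain at $w_l$ and $w_{l-1}$. Up to sign, this is the multiplicity of the $1$-chain at $c(l)$. Therefore
\begin{equation}\label{rel}
\epsilon A_l(x)=\left\lfloor\frac{\xi(x)-lq}{p}\right\rfloor+d_l
\end{equation}
for integers $d_l$ independent of $x$. The curve $c$ always crosses $\mu$ in the positive longitudinal direction. So the sign $\epsilon=\pm1$ depends only on orientation conventions, and not on $K$, $p$, $q$, or $l$.

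\medskip\noindent{\bf\underline{Step 3:}} The constants $d_l$ are equal.

Fix $l<p$, and let $\rho$ be the image in $\mu$ of the oriented interval from $lq$ to $(l+1)q$. Its multiplicity at the $\mu$-coordinate of $x$ is
$$\rho(x)=\left\lfloor\frac{\xi(x)-lq}{p}\right\rfloor-\left\lfloor\frac{\xi(x)-(l+1)q}{p}\right\rfloor.$$
All the Maslov gradings of $x$ have the same parity; let $(-1)^x$ be the corresponding sign. Up to an overall sign, $\sum_x(-1)^x\rho(x)$ is the determinant of the matrix of intersection numbers of the $\alpha$-curves with $\rho,\beta_2,\beta_3,\ldots$. Since the $\alpha$-curves miss $c_0$, we may replace $\rho$ by the loop $\rho-c([l,l+1])$. In $T$ this loop is homologous to the reversed Seifert longitude. It is therefore zero in the first homology of the exterior of $K$, which is the quotient of $H_1(\Sigma)$ by the $\alpha$-curves and $\beta_2,\beta_3,\ldots$. So the first column of the matrix is a combination of the others, and $\sum_x(-1)^x\rho(x)=0$.

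On the other hand, $\sum_x(-1)^x=\Delta_K(1)=1$, and $\sum_x(-1)^xA_l(x)=\Delta_K'(1)=0$ for every $l$. Taking signed sums of \eqref{rel} for $l$ and $l+1$ gives $d_l=d_{l+1}$.

\medskip\noindent{\bf\underline{Step 4:}} The sign.

After translating $\xi$ by a multiple of $p$, all $d_l$ vanish. Since $-\lfloor y\rfloor=\lfloor1-y\rfloor$ for $y\notin\Z$, \eqref{rel} becomes $A_l(x)=\lfloor(b(x)+lq')/p\rfloor$, where $q'=-\epsilon q$ and $b(x)$ is an integer. So there is an integer $n$ with $A_l(x)=s_l'(n)$ for all $l$, where $s'_l$ is defined by \eqref{sl} with $q'$ in place of $q$. Summing over $l$ shows that $n=A(x)$.

In particular, $A_1$ is a nondecreasing function of $A$ on $\widehat{\mathit{CF}}(S^3,w_0)$, so $\tau(K)=s_1'(\tau(K_{p,q}))$. Take $K$ to be the unknot and $(p,q)=(2,3)$. If $q'=-3$, this reads $0=\lfloor3/2\rfloor$, which is false. Hence $\epsilon=-1$ and $q'=q$ in all cases, proving \eqref{Al}.
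\end{proof}

\section{The tensor product}\label{tensor}

Fix a model $C$ for $K$ and an integer $G\geq g_3(K_{p,q})$. On $C$, let $\kappa_l=i$ for even $l$, and $\kappa_l=j$ for odd $l$. Let $I$ be the cellular chain complex of $([0,p],\{0,p\})$, shifted so that the edges $e_l=[l-1,l]$ have degree $0$ and the vertices $v_1,\ldots,v_{p-1}$ have degree $-1$. We set $v_0=v_p=0$. Let $E$ be the cellular chain complex of $[-G,G]$, with vertices at the integers. Define
$$X=C\otimes_\F I\otimes_\F E,$$
with the tensor product grading and differential. Its basis consists of the elements $x\otimes\sigma$, where $x$ is a basis element of $C$, and $\sigma$ is a cell of the rectangle $[0,p]\times[-G,G]$ not contained in the left or right side. The position of $x\otimes\sigma$ is defined to be
\begin{equation}\label{position}
\max_{(l,n)}\ \bigl(\kappa_l(x)-S_l(n),\ \kappa_l(x)-S_l(n)+n\bigr),
\end{equation}
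where $(l,n)$ runs over all vertices of $\sigma$, including those on the two sides. These points lie on at most two adjacent diagonals, so one of them is largest. The differential respects positions, because each $\kappa_l$ is a filtration and a face of $\sigma$ has fewer vertices than $\sigma$.

The following is the first assertion of Theorem \ref{main}.

\begin{theorem}\label{model}
The complex $X$ is a model for $K_{p,q}$.
\end{theorem}

Let $C'$ be a reduced model for $K_{p,q}$. For $P\in\Z^2$, define a subcomplex of $C\otimes I$ by
$$D(P)=\bigoplus_{l=1}^pC\{\kappa_{l-1}\leq F_{l-1}(P),\ \kappa_l\leq F_l(P)\}\otimes e_l\ \oplus\ \bigoplus_{l=1}^{p-1}C\{\kappa_l\leq F_l(P)\}\otimes v_l.$$
These subcomplexes increase with $P$, and their union is $C\otimes I$.

\begin{lemma}\label{cone}
There is a graded equivariant chain map $\Phi\colon C'\to C\otimes I$ which restricts to a quasi-isomorphism $C'\{\leq P\}\to D(P)$ for every $P$.
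\end{lemma}

\begin{proof}
Define $D'(P)\subset C'\otimes I$ like $D(P)$, with $(C',F_l)$ in place of $(C,\kappa_l)$. We first show that $x\mapsto x\otimes(e_1+\cdots+e_p)$ is a quasi-isomorphism $C'\{\leq P\}\to D'(P)$. Filter by the degree of the $C'$ factor. This filtration is finite in each total degree, and only the differential of $I$ survives in the associated graded complex. So we may consider one basis element $x$ at a time.

Let $x$ have position $(i,j)$, and let $P=(a,b)$. The successive differences of the sequence $F_l(x)-F_l(P)$ are $s_l(j-i)-s_l(b-a)$. They are all nonnegative or all nonpositive. Hence $\{l:F_l(x)\leq F_l(P)\}$ is an initial or a final segment of $\{0,\ldots,p\}$, and it is the whole set exactly when $(i,j)\leq P$. The cells spanned by a proper initial or final segment form an acyclic subcomplex of $I$, while $H_*(I)$ is generated by $e_1+\cdots+e_p$. This proves the claim.

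By Theorem \ref{coarse} and the symmetry of $C$, there are equivalences
$$\psi_l\colon(C',F_{l-1},F_l)\to(C,\kappa_{l-1},\kappa_l),\qquad1\leq l\leq p.$$
For $0<l<p$, both $\psi_l$ and $\psi_{l+1}$ are equivalences of singly filtered complexes $(C',F_l)\to(C,\kappa_l)$. These two complexes are equivalent to $\F[U,U^{-1}]$, whose only graded self-equivalence is the identity. So there is an equivariant homotopy $\eta_l\colon(C',F_l)\to(C,\kappa_l)$ between $\psi_l$ and $\psi_{l+1}$ which respects this filtration. Set $\eta_0=0$ and
$$\Psi(x\otimes e_l)=\psi_l(x)\otimes e_l+\eta_{l-1}(x)\otimes v_{l-1},\qquad\Psi(x\otimes v_l)=\psi_l(x)\otimes v_l.$$
This is a chain map, and it takes $D'(P)$ to $D(P)$. On the subcomplexes spanned by the $v_l$ terms, and on the quotients by them, it is a direct sum of homotopy equivalences. So it is a quasi-isomorphism $D'(P)\to D(P)$. Take $\Phi(x)=\Psi(x\otimes(e_1+\cdots+e_p))$.
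\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Let $Y=C'\otimes E$. Place $x\otimes\{n\}$ at the least point of the $n$-th diagonal which is greater than or equal to the position of $x$. Place $x\otimes[n,n+1]$ at the larger of the positions of $x\otimes\{n\}$ and $x\otimes\{n+1\}$. Fix $P=(a,b)$.

Suppose $x$ has position $(i,j)$. If $(i,j)\not\leq P$, no $x\otimes\sigma$ lies in $Y\{\leq P\}$. Otherwise, the cells $\sigma$ for which it does form the interval $[j-a,b-i]\cap[-G,G]$. This interval contains $j-i$, because $C'$ is reduced. Hence the augmentation $Y\to C'$ is a quasi-isomorphism on each $Y\{\leq P\}$, and so it is an equivalence.

Next, let $P_{\{n\}}$ be the largest point of the $n$-th diagonal which is $\leq P$, and let $P_{[n,n+1]}$ be the smaller of $P_{\{n\}}$ and $P_{\{n+1\}}$. From the definitions of the positions,
$$Y\{\leq P\}=\bigoplus_\sigma C'\{\leq P_\sigma\}\otimes\sigma,\qquad X\{\leq P\}=\bigoplus_\sigma D(P_\sigma)\otimes\sigma$$
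as vector spaces, where $\sigma$ runs over the cells of $[-G,G]$. Filtering by $\dim\sigma$ and using Lemma \ref{cone}, we see that $\Phi\otimes\mathrm{id}$ is a quasi-isomorphism between these complexes. So it is an equivalence $Y\to X$.
\end{proof}

\section{\texorpdfstring{$\Ups$}{Upsilon} of the cable}\label{ups}

Fix $\theta$ and $k$ as in Section \ref{intro}. We write $V_s=V_s(K)$ and $\gamma=\gamma_{K_{p,q}}(\theta)$, and put
$$\phi=p\theta-k+1\in[0,1],\qquad h=(1-\phi)f_{k-1}+\phi f_k.$$
From $s_l(n+p)=s_l(n)+1$ and $f_l=f_{l-1}-s_l$ we get
\begin{equation}\label{fh}
f_l(n+p)=f_l(n)+p\theta-l,\qquad f_{k-1}=h+\phi s_k,\qquad f_k=h-(1-\phi)s_k.
\end{equation}
In particular, $h$ has period $p$. Each level set of $s_k$ consists of $p$ consecutive integers, so $h$ attains its minimum $\hmin$ and its maximum $\hmax$ on each of them. By \eqref{V},
$$g_l=f_{l-1}+V_{s_l}=f_l+V_{-s_l}\geq\max\{f_{l-1},f_l\}.$$
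If $q>0$, then $s_l(n)$ is nondecreasing in $l$, and these two expressions for $g_l$ give
\begin{equation}\label{mono}
s_l(n)\geq0\ \Rightarrow\ g_{l+1}(n)\leq g_l(n),\qquad s_l(n)\leq0\ \Rightarrow\ g_{l-1}(n)\leq g_l(n).
\end{equation}

\subsection{Paths}\label{paths}

In the square grid on $[0,p]\times\R$, we call $[0,p]\times\{n\}$ \emph{row $n$}, and $[l-1,l]\times\R$ \emph{column $l$}. Let $e_{l,n}$ be the horizontal edge in column $l$ and row $n$. By \eqref{position}, the level of $x\otimes\sigma\in X$ is
\begin{equation}\label{level}
\max\{\kappa_l(x)+f_l(n):(l,n)\text{ is a vertex of }\sigma\}.
\end{equation}
For each $l$, adding up the coefficients of the edges $e_{l,n}$ is a chain map $X\to C$ which induces an isomorphism on homology.

A \emph{path} is an edge path in the grid from the left side to the right side. Its \emph{height} is the largest of the numbers $f_l(n)$ for its vertices $(l,n)$, and $g_l(n)$ for its horizontal edges $e_{l,n}$.

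\begin{lemma}\label{cycle}
Every path has height at least $\gamma$. If $K$ is stepped, some path has height $\gamma$.
\end{lemma}

\begin{proof}
Take a path of height at most $\lambda$. We may assume that it is embedded and meets the sides only at its ends, and we choose $G$ so that the rectangle contains it. To a horizontal edge $e=e_{l,n}$ of the path assign a generating cycle $z_e\in C\{\kappa_{l-1}\leq V_s,\ \kappa_l\leq V_s+s\}$, where $s=s_l(n)$. To a vertical edge $e$ on the line $\{l\}\times\R$ assign a generating cycle $z_e\in C\{\kappa_l\leq0\}$. At an interior vertex $v=(l,n)$ of the path, the cycles of the two adjacent edges lie in $C\{\kappa_l\leq\lambda-f_l(n)\}$. So their sum is $\bdy b_v$ for some $b_v$ in this subcomplex. Then $\sum z_e\otimes e+\sum b_v\otimes v$ is a generating cycle of $X$. By \eqref{level}, its level is at most $\lambda$.

Now suppose $K$ is stepped. Build $X$ from a model carrying $\chi$, and let $\zeta\in X$ be a generating cycle of level $\gamma$. Then $(\chi\otimes\mathrm{id})(\zeta)$ is a relative $1$-cycle with an odd number of horizontal edges in each column, so it contains a path. For each edge $e$ of this path, $\zeta$ has a term $x\otimes e$ with $\chi(x)=1$. Since $C\{\leq(i(x),j(x))\}$ contains a generating cycle, we have $\kappa_l(x)\geq0$ and $\max\{\kappa_{l-1}(x),\kappa_l(x)-s\}\geq V_s$ for all $l$ and $s$. By \eqref{level}, the first inequality gives $f_l(n)\leq\gamma$ at both ends of $e$. If $e=e_{l,n}$, the second, with $s=s_l(n)$, gives $g_l(n)\leq\gamma$.
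\end{proof}

Let $Z(m,n,m')$ be the path which follows row $m$ to $(k-1,m)$, moves vertically to $(k-1,n)$, crosses $e_{k,n}$, moves vertically to $(k,m')$, and then follows row $m'$. If $m\ll0$, then $g_l(m)=f_l(m)$ is nondecreasing in $l$. If $m'\gg0$, then $g_l(m')=f_{l-1}(m')$ is nonincreasing in $l$. Together with the first formula in \eqref{fh}, this shows that for such $m$ and $m'$, and for either sign of $q$, the height of $Z(m,n,m')$ is
\begin{equation}\label{Z}
\max\bigl\{f_{k-1}\langle n-p,n\rangle,\ g_k(n),\ f_k\langle n,n+p\rangle\bigr\}.
\end{equation}

\begin{lemma}\label{straight}
Let $q>0$. Some row is a path of height $\hmin+V_0$. If $g_{k-1}(m)<\hmin+V_0$, then $s_{k-1}(m)<0$. If $g_{k+1}(m)<\hmin+V_0$, then $s_{k+1}(m)>0$.
\end{lemma}

\begin{proof}
Choose $n$ with $s_k(n)=0$ and $h(n)=\hmin$. By \eqref{mono}, row $n$ has height $g_k(n)=\hmin+V_0$.

Suppose $s=s_{k-1}(m)\geq0$, and let $m_0=m-ps$. Then $s_k(m_0)\geq s_{k-1}(m_0)=0$, so $f_{k-1}(m_0)\geq\hmin$ by \eqref{fh}. Hence
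$$g_{k-1}(m)=f_{k-1}(m_0)+\phi s+V_{-s}\geq\hmin+V_0.$$
Similarly, suppose $s=s_{k+1}(m)\leq0$ and $m_0=m-ps$. Then $f_k(m_0)\geq\hmin$, and $g_{k+1}(m)=f_k(m_0)-(1-\phi)s+V_s\geq\hmin+V_0$.
\end{proof}

\begin{lemma}\label{pass}
The least height of a path is $\Gamma$.
\end{lemma}

\begin{proof}
We treat the two signs of $q$ separately.

\medskip\noindent{\bf\underline{Case 1:}} $q>0$.

We first find a path of height at most $\Gamma$. By Lemma \ref{straight}, we may assume $\Gamma<\hmin+V_0$. Let $n$ realize $\Gamma$, and let $m$ and $m'$ realize $L(n)$ and $R(n)$. (Take $m=n$ if $k=1$, and $m'=n$ if $k=p$.) Lemma \ref{straight} and \eqref{mono} give $g_l(m)\leq\Gamma$ for all $l<k$, and $g_l(m')\leq\Gamma$ for all $l>k$. So $Z(m,n,m')$ has height at most $\Gamma$.

Conversely, take a path of height $\lambda$. Let $n_1,\ldots,n_r$ be the rows in which it crosses column $k$, in order, so that $g_k(n_a)\leq\lambda$ for all $a$. Call $n_a$ \emph{left-good} if $L(n_a)\leq\lambda$, and \emph{right-good} if $R(n_a)\leq\lambda$. By \eqref{mono}, each $n_a$ has at least one of these properties. The initial and final parts of the path show that $n_1$ is left-good and $n_r$ is right-good.

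For odd $a<r$, the part of the path between the crossings $n_a$ and $n_{a+1}$ lies to the right of column $k$. If it leaves the line $\{k\}\times\R$, both crossings are right-good. If it does not, then $f_k\langle n_a,n_{a+1}\rangle\leq\lambda$. In either case, $n_a$ is right-good if and only if $n_{a+1}$ is. Likewise, for even $a$, $n_a$ is left-good if and only if $n_{a+1}$ is. If no crossing had both properties, then by induction every $n_a$ would be left-good and not right-good. This fails for $n_r$. So some crossing has both, and $\Gamma\leq\lambda$.

\medskip\noindent{\bf\underline{Case 2:}} $q<0$.

By \eqref{Z}, there is a path of height $\Gamma$. Conversely, take a path of height $\lambda$. Note that $f_0(n)=\theta n$ is nondecreasing, $f_p(n)=(\theta-1)n$ is nonincreasing, and $s_l(n)$ is now nonincreasing in $l$.

Choose $n_0$ with $s_k(n_0)=0$ and $h(n_0)=\hmax$. Then $f_l(n_0)\geq f_k(n_0)=\hmax$ for all $l$. If $\lambda<\hmax$, the path would start below row $n_0$, end above it, and never meet it. So $\lambda\geq\hmax$.

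Let $n^+$ be the least integer with $f_{k-1}(n^+)>\lambda$, and $n^-$ the greatest integer with $f_k(n^-)>\lambda$. We take $n^\pm=\pm\infty$ if there is no such integer. By \eqref{fh}, $f_{k-1}>\lambda$ forces $s_k>0$, and $f_k>\lambda$ forces $s_k<0$. So $n^\pm$ are well defined and $n^-<n^+$. When they are finite, it also follows that $f_l(n^+)>\lambda$ for all $l\leq k-1$, and $f_l(n^-)>\lambda$ for all $l\geq k$. Hence the path starts in the set
$$\{(l,n):l\leq k-1,\ n<n^+\}\ \cup\ \{(l,n):l\geq k,\ n<n^-\},$$
ends outside it, and can leave it only along an edge $e_{k,n}$ with $n^-<n<n^+$. For this $n$, all of $L(n)$, $g_k(n)$, and $R(n)$ are at most $\lambda$.
\end{proof}

Lemmas \ref{stepped}, \ref{cycle}, and \ref{pass} prove the inequality in Theorem \ref{exact}, and the equality in case (a).

\subsection{Arbitrary companions}\label{arb}

When $q\equiv\pm1\pmod p$, the function $h$ has one high peak in each period. We use these peaks to cut a generating cycle into pieces.

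\begin{proof}[Proof of Theorem \ref{exact}(b)]
We must show that $\Gamma\leq\gamma$. By Lemmas \ref{straight} and \ref{pass}, we may assume $\gamma<\hmin+V_0$. Take $C$ reduced, and let $N=(M_K+1)/2>0$. By the symmetry of $\hfkhat$, every basis element of $C$ of degree $0$ or $-1$ has $i,j\geq-N$. Hypothesis \eqref{large} says that
$$p\theta(1-\theta)\geq V_0+N+2,$$
and in particular $3\leq k\leq p-2$.

The increment $f_l(n+1)-f_l(n)$ is $\theta-1$ if $\pi(n)\leq l$, and $\theta$ otherwise. For $q\equiv\pm1$ we have $\pi(n+1)\equiv\pi(n)\mp1\pmod p$. Define a \emph{block} to be an interval $J$ of integers whose successive steps $n\to n+1$ have the following values of $\pi(n)$:
$$k-2,\ldots,2,1,p,p-1,\ldots,k+2\quad\text{if }q\equiv1,\qquad\qquad1,2,\ldots,p\quad\text{if }q\equiv-1.$$
Consecutive blocks are separated by two rows in the first case, and share an endpoint in the second. Along a block, each of $f_{k-2},\ldots,f_{k+1}$ first decreases and then increases. For $q\equiv1$ their minima occur in one row. For $q\equiv-1$ they occur in successive rows.

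The function $h$ drops by $1-\theta$ at each of the first $k-2$ steps of a block, and rises by $\theta$ at each of the last $p-k-1$. Both $(1-\theta)(k-2)$ and $\theta(p-k-1)$ are at least $p\theta(1-\theta)-2$. For $q\equiv1$, the steps between two blocks have $\pi=k+1,k,k-1$, so $h$ is larger on each of the two rows in between than at the adjacent end of a block. Therefore
\begin{equation}\label{high}
h(n)\geq\hmin+V_0+N>\gamma+N\qquad\text{unless $n$ is interior to a block.}
\end{equation}

Let $\zeta\in X$ be a generating cycle of level $\gamma$. Let $z_{l,n}\in C$ be its coefficient on $e_{l,n}$, taken to be zero outside the rectangle, and put $z_l(J)=\sum_{n\in J}z_{l,n}$. The coefficients of edges and squares in $\zeta$ have degrees $0$ and $-1$. So by \eqref{level}, no edge or square which occurs in $\zeta$ has a vertex with $f_l(n)>\gamma+N$.

Since $\max\{f_{k-1},f_k\}\geq h$, \eqref{high} shows that if $n$ is not interior to a block, then neither $e_{k,n}$ nor the two squares containing it occur in $\zeta$. Hence each $z_k(J)$ is a cycle, and the sum of these cycles is a generating cycle. Fix a block $J$ for which $z_k(J)$ is a generating cycle.

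The function $s_k$ changes at most once along $J$, so it is nonnegative or nonpositive on all of $J$. Suppose it is nonnegative. Then $f_{k-1}\geq h>\gamma+N$ at both ends of $J$, so no vertical edge of $\zeta$ on the line $\{k-1\}\times\R$ meets these two rows. Adding the coefficients of $\bdy\zeta=0$ at the vertices $(k-1,n)$, $n\in J$, we find that $z_{k-1}(J)+z_k(J)$ is a boundary. So $z_{k-1}(J)$ is also a generating cycle.

For $l=k-1,k$, the chain $z_{l,n}$ lies in
$$Q_l(n)=C\bigl\{\kappa_{l-1}\leq\lfloor\gamma-f_{l-1}(n)\rfloor,\ \kappa_l\leq\lfloor\gamma-f_l(n)\rfloor\bigr\}.$$
The two bounds differ by $s_l(n)$, so $Q_l(n)$ and $Q_l(n+1)$ are always nested. Along $J$, these subcomplexes increase until the first of the minima of $f_{l-1}$ and $f_l$, and decrease after the second. The two minima are at most one step apart. So there is an $n_l\in J$, at one of them, such that $Q_l(n_l)$ contains $Q_l(n)$ for all $n\in J$. Then $Q_l(n_l)$ contains the generating cycle $z_l(J)$, which means that
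\begin{equation}\label{open}
g_{k-1}(n_{k-1})\leq\gamma,\qquad g_k(n_k)\leq\gamma.
\end{equation}
In particular, $f_{k-1}\leq\gamma$ at $n_{k-1}$ and $n_k$, and hence between them. So $L(n_k)\leq\gamma$. Since $s_k(n_k)\geq0$, \eqref{mono} gives $R(n_k)\leq\gamma$. Thus $\Gamma\leq\gamma$.

If $s_k\leq0$ on $J$, then $f_k\geq h$ there. The same argument, applied to the line $\{k\}\times\R$, gives \eqref{open} for columns $k$ and $k+1$, and the roles of $L$ and $R$ are exchanged.
\end{proof}

\subsection{The optimal bounds}\label{opt}

A basis element on the $n$-th diagonal of a model for $K_{p,q}$ has level $i+\theta n=F_l+f_l(n)$ for every $l$. Its level is therefore
$$(1-\phi)F_{k-1}+\phi F_k+h(n).$$
By Theorem \ref{coarse}, it follows that
\begin{equation}\label{sandwich}
\gamma_K(\phi)+\hmin\leq\gamma\leq\gamma_K(\phi)+\hmax.
\end{equation}
Since $2\phi\equiv pt\pmod2$, the next lemma turns this into \eqref{bounds}.

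\begin{lemma}\label{hB}
We have $-2\hmin=B^+_{p,q}(t)$ and $-2\hmax=B^-_{p,q}(t)$. If $q>0$, then $-2\hmin=\Ups_{T_{p,q}}(t)$.
\end{lemma}

\begin{proof}
Let $q>0$ and let $K$ be the unknot. Then $\gamma\geq\hmin$ by \eqref{sandwich}, and $\gamma\leq\hmin$ by Lemmas \ref{cycle} and \ref{straight}. This is the last assertion. Now display $q$ as a superscript. From \eqref{sl},
$$s_l^{q+p}\bigl(n+\tfrac{p(p-1)}2\bigr)=s_l^q(n)+l-1,\qquad s_l^{-q}(-n)=-s_l^q(n).$$
By the first identity, replacing $q$ by $q+p$ changes $-2\hmin$ by an amount independent of $q$. Taking $q=1$ shows that this amount is $\Ups_{T_{p,p+1}}(t)$. So $-2\hmin=B^+_{p,q}(t)$ for all $q$. By the second identity, $\hmax^q=-\hmin^{-q}$.
\end{proof}

It remains to attain the bounds. For $t=0,2$ there is nothing to prove. Mirroring exchanges the upper bound for $(p,q)$ with the lower bound for $(p,-q)$. We use the L-space knots $K=T_{b,b+1}$, whose staircases have their degree $0$ generators at the positions $\bigl(\binom{a+1}2,\binom{b-a}2\bigr)$, $0\leq a<b$.

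\medskip\noindent{\bf\underline{Case 1:}} $0<\phi<1$.

It suffices to attain the first inequality in \eqref{sandwich} for every $q$. The value $\gamma_K(\phi)$ is realized by the generator with $a=\lfloor\phi b\rfloor$. For large $b$, its position $(i,j)$ has $i,j\geq\hmax-\hmin$. Let $s=j-i$, so that $V_s=i$, and choose $n$ with $s_k(n)=s$ and $h(n)=\hmin$. Then
$$g_k(n)=\hmin+\gamma_K(\phi)=\hmin+i+\phi s=\hmin+j-(1-\phi)s.$$
By \eqref{fh}, $f_{k-1}\langle n-p,n\rangle\leq\hmax+\phi s$ and $f_k\langle n,n+p\rangle\leq\hmax-(1-\phi)s$. So the height \eqref{Z} equals $\hmin+\gamma_K(\phi)$, and Lemma \ref{cycle} gives equality.

\medskip\noindent{\bf\underline{Case 2:}} $p\theta$ is an integer and $0<\theta<1$.

Take $k=p\theta$, so that $\phi=1$, $h=f_k$, and $\gamma_K(\phi)=0$. It suffices to attain both inequalities for $q>0$. The unknot has $\gamma=\hmin$. For the other one, take $b$ so large that $V_q\geq\hmax-\hmin$. Any path contains edges $e_{k,n}$ and $e_{k+1,m}$ joined along the line $\{k\}\times\R$. Suppose its height is less than $\hmax$. Then $|m-n|<p$ by the periodicity of $h$, so $s_{k+1}(m)-s_k(n)\leq q+1\leq2q$. Hence one of $-s_k(n)$ and $s_{k+1}(m)$ is at most $q$. So one of
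$$g_k(n)=h(n)+V_{-s_k(n)},\qquad g_{k+1}(m)=h(m)+V_{s_{k+1}(m)}$$
is at least $\hmin+V_q\geq\hmax$, a contradiction. Since $K$ is stepped, $\gamma=\hmax$.

\medskip
Theorem \ref{main} is now proved.

\section{Proof of corollaries}\label{cors}

\begin{proof}[Proof of Corollary \ref{legendre}]
Choose $k$ so that $\phi<1$. We use the blocks of Section \ref{arb} for $q\equiv1$. In each block, let $n$ be the row where $f_{k-2},\ldots,f_{k+1}$ have their common minimum. Then $h(n)=\hmin$. Since $\pi(n-1)=1$, the numerator of $s_1(n)$ is divisible by $p$. So $s_l(n)=s+(l-k)d$, where $s=s_k(n)$ takes each integer value once as the block varies. In this row,
$$g_{k-1}=\hmin+\phi s+V_{d-s},\quad g_k=\hmin+\phi s+V_s,\quad g_{k+1}=\hmin-(1-\phi)s+V_{d+s}.$$
If $|s|\leq d/2$, then $g_{k\pm1}\leq g_k$ by \eqref{V}, and $s_{k-1}\leq0\leq s_{k+1}$. By \eqref{mono}, the row is a path of height $g_k$. Hence
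$$\gamma\leq\hmin+\min_{|s|\leq d/2}(V_s+\phi s).$$

For the reverse inequality we may assume $\gamma<\hmin+V_0$. The proof of Theorem \ref{exact}(b) then gives one of these rows with $s\geq0$ and $g_{k-1},g_k\leq\gamma$, or with $s\leq0$ and $g_k,g_{k+1}\leq\gamma$. Let $u=\min\{|s|,d-|s|\}\leq d/2$. In the first case $\hmin+\phi|s|+V_u\leq\gamma$, and in the second $\hmin+(1-\phi)|s|+V_u\leq\gamma$. Either way $V_u<V_0$, so $u>0$. Since $u\leq|s|$, the difference $\gamma-\hmin$ is at least $V_u+\phi u$ in the first case, and at least $V_u+(1-\phi)u=V_{-u}-\phi u$ in the second. Now apply Lemma \ref{hB}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{vn}]
By Lemma \ref{cone}, $V_n(K_{p,q})$ is the least $a$ such that $D(a,a+n)$ contains a cycle generating $H_0(C\otimes I)$. The coefficient of each $e_l$ in such a cycle is a generating cycle of $C$, so $a+S_{l-1}(n)\geq V_{s_l(n)}$ for all $l$. Conversely, if these inequalities hold, we can choose a generating cycle as the coefficient of each $e_l$. The cycles chosen for $e_l$ and $e_{l+1}$ are homologous in $C\{\kappa_l\leq a+S_l(n)\}$, and this provides the coefficient of $v_l$. The first formula follows.

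Let $q<0$ and $n\geq0$, and write $s_l=s_l(n)$. By \eqref{V}, the $(l+1)$-st term of the maximum minus the $l$-th lies between $-s_l$ and $-s_{l+1}$. So the terms form a convex sequence, and the maximum is the first term $V_{s_1}$ or the last term $V_{-s_p}-n$. The numerators of $s_1$ and $s_p$ add up to $2n+p-1$, so $s_1+s_p\leq\lceil2n/p\rceil\leq n$. Hence $V_{-s_p}\leq V_{s_1}+n$, and $V_n(K_{p,q})=V_{s_1}$.

Finally, for $n\geq0$ and either sign of $q$, we have $V_n(K_{p,q})=0$ exactly when $s_1(n)\geq\nu^+(K)$. For $q<0$ we have just shown this. For $q>0$, the condition is necessary by the first term of the maximum, and it is sufficient because it implies $s_l(n)\geq\nu^+(K)\geq0$ for all $l$. By \eqref{sl}, the condition says that $n\geq p\,\nu^+(K)+(p-1)(q-1)/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
Take $p=2$, $\theta=1/2$, and $k=1$. Then $h=f_1=(s_2-s_1)/2$ takes the two values $(q\pm1)/4$. All levels lie in $\frac12\Z$, so $\gamma$ is one of these values by \eqref{sandwich}.

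Suppose $\gamma=(q-1)/4$, and let $z$ be a generating cycle of this level in a model $C'$ for $K_{2,q}$. The level of a basis element is $(F_0+F_2)/2=F_1+h$. So all terms of $z$ have $F_1\leq0$, and those with $F_1=0$ have $F_0+F_2=(q-1)/2$. The latter terms form a cycle $\hat z$ which generates the homology of $C'\{F_1=0\}\simeq\widehat{\mathit{CF}}(S^3)$. On this complex $F_0+F_2\geq(q-1)/2$, so the differential preserves both $F_0$ and $F_2$ on the terms of $\hat z$. Hence the parts of $\hat z$ with fixed $(F_0,F_2)$ are cycles, and one of them generates the homology. By Theorem \ref{coarse}, this part has $F_0\geq\tau(K)$ and $F_2\geq\tau(K)$. So $q>4\tau(K)$.

If instead $\gamma=(q+1)/4$, the same argument applied to $\overline K_{2,-q}$ gives $q<4\tau(K)$.
\end{proof}

\section{An example}\label{ex}

We evaluate Theorem \ref{exact}(a) for $q=1$. Here $s_l(n)=\lfloor(n+l-1)/p\rfloor$ and $\hmin=0$. The rows with $s_k(n)=s$ are those with $ps-k+1\leq n\leq ps+p-k$. Among them, $g_k$ takes its least value $\phi s+V_s$ at $n=ps$. The rows with $s=0$ thus contribute $V_0$ to the minimum defining $\Gamma$.

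Suppose $s>0$, so that $R(n)\leq g_k(n)$. If $k>1$ and $L(n)<V_0$, then by Lemma \ref{straight} the interval realizing $L(n)$ contains the row $ps-k+1$, where $f_{k-1}=\phi s+(1-\theta)(k-1)$. This is also the largest value of $f_{k-1}$ on $(-\infty,ps]$, so it is an upper bound for $L(ps)$. For $s<0$ we argue in the same way with $f_k$ and the row $ps+p-k$. The result is
\begin{align*}
\Ups_{K_{p,1}}(2\theta)=-2\min\Bigl\{V_0,\ \ &\min_{s\geq1}\bigl(\phi s+\max\{V_s,(1-\theta)(k-1)\}\bigr),\\
&\min_{s\geq1}\bigl((1-\phi)s+\max\{V_s,\theta(p-k)\}\bigr)\Bigr\}.
\end{align*}
For instance, every thin knot with $\tau(K)=1$ has
$$\Ups_{K_{p,1}}(t)=-\min\{2,\ (p-k+1)t,\ k(2-t)\}\qquad\text{for }\tfrac{2(k-1)}p\leq t\leq\tfrac{2k}p.$$
For even $p$ and any knot as in Theorem \ref{exact}(a), we get
$$\Ups_{K_{p,1}}(1)=-\min\{2V_0(K),\ p/2\}.$$

Consider now $T_{4,5}$ and $T_{2,5}\#(T_{2,3})_{2,5}$. The first is an L-space knot, and the second is a sum of two L-space knots \cite{mc2}. Both have $\tau=6$ and $\varepsilon=1$, and Hom \cite{homnote} shows that they have the same $\Ups$. The staircase of $T_{4,5}$ has its degree $0$ generators at $(0,6)$, $(1,3)$, $(3,1)$, and $(6,0)$, so $V_0=3$ and $\Ups(1)=-4$. Each summand of the second knot has $V_0=1$, so the sum has $V_0\leq2$, and $\Ups(1)=-4$ forces equality. The $(12,1)$-cables of the two knots therefore have $\Ups(1)=-6$ and $\Ups(1)=-4$, respectively. So there is no cabling formula for $\Ups$ in terms of $\Ups_K$, $\tau(K)$, and $\varepsilon(K)$ alone.

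\end{document}
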